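\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Dy}{\mathbb{D}}
\DeclareMathOperator{\Step}{Step}

\title[The Lipschitz degrees of left-c.e.\ reals]{The computable Lipschitz
degrees of left-c.e.\ reals are not dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Computable Lipschitz reducibility $\leq_{cl}$ and identity-bounded
reducibility $\leq_{ibT}$ compare reals by Turing reductions that read about
as many bits as they write. Neither is dense on the c.e.\ sets, by theorems of
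Day and of Barmpalias and Lewis. For the left-c.e.\ reals, density has remained
open. We show that it fails for both reducibilities. In fact, we build
left-c.e.\ reals $\beta<_{cl}\alpha$ such that the only left-c.e.\ reals in the
closed interval between them are the numbers $2^j\beta+r$ and $2^j\alpha+r$,
with $j$ an integer and $r$ a dyadic rational. It follows that no left-c.e.\
real lies strictly between $\beta/2$ and $\beta$ under $\leq_{ibT}$. The proof
proceeds by comparing growth rates.
\end{abstract}

\maketitle

\section{Introduction}

Much of algorithmic randomness is concerned with comparing reals by the
information in their initial segments. The reducibilities used for this purpose
fall into two families.
\begin{itemize}
\item Some compare rates of approximation or lengths of descriptions. Examples
  are Solovay reducibility and the $rK$-, $K$- and $C$-reducibilities. On the
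  left-c.e.\ reals each of them induces a dense upper semilattice, with join
  given by addition (see \cite{DHN,DHL,DH}).
\item Others restrict the use of a Turing reduction. One writes
  $\xi\leq_{cl}\zeta$ if the first $n$ bits of $\xi$ can be computed from the
  first $n+O(1)$ bits of $\zeta$, and $\xi\leq_{ibT}\zeta$ if the first $n$
  bits of $\zeta$ suffice. These are the \emph{computable Lipschitz} and the
  \emph{identity-bounded} reducibilities \cite{DHL,Soare}.
\end{itemize}

The second family is less well behaved. Yu and Ding \cite{YD} found two
left-c.e.\ reals with no common left-c.e.\ upper bound under $\leq_{cl}$, so the
density proofs that rely on addition are unavailable. Barmpalias and Lewis
\cite{BL-ibT} proved that the $ibT$-degrees of c.e.\ \emph{sets} are not dense,
and Day \cite{Day} proved the same for their $cl$-degrees.

These theorems do not decide the case of left-c.e.\ reals, since an interval
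that contains no c.e.\ set might still contain such a real. The first $n$ bits
of a c.e.\ set change at most $n$ times. Those of a left-c.e.\ real may change
$2^n-1$ times, because each change frees all later positions. Density of the
left-c.e.\ reals under $\leq_{cl}$ and under $\leq_{ibT}$ are the two entries
for these reals that Barmpalias, Zhang and Zhan mark as open in their table of
structural properties \cite[Section~2]{BZZ}.

This paper settles both. Call $2^j\xi+r$ a \emph{shift} of $\xi$ when $j$ is an
integer and $r$ is a dyadic rational. The shifts of $\xi$ are trivially
$cl$-equivalent to $\xi$. We construct left-c.e.\ reals $\beta<_{cl}\alpha$ such
that
\[
\beta\leq_{cl}\gamma\leq_{cl}\alpha\ \Rightarrow\
\gamma\text{ is a shift of $\beta$ or of $\alpha$}
\]
for every left-c.e.\ real $\gamma$ (Theorem~\ref{thm:main}). So the
$cl$-degrees are not dense (Corollary~\ref{cor:cl}). The theorem identifies
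$\gamma$ as a number, and not only up to degree. For this reason it also shows
that the $ibT$-degrees are not dense (Corollary~\ref{cor:ibT}).

The method has a parallel in the work of Bazhenov, Ng, San Mauro and Sorbi
\cite{BNSS} on punctual equivalence relations. They put their objects in a
normal form and replace reducibility by a comparison of growth rates
\cite[Proposition~5.1]{BNSS}. They then prove density by cycles
\cite[Theorem~6.1]{BNSS}. In a \emph{copying phase} one follows a given object
until a counterexample appears, and in a \emph{transition phase} one brings the
counting functions back into alignment. We borrow these names, and run loosely similar cycles against the
intermediate object instead of using them to build it. Each copying phase tests
the guess that $\gamma$ grows at an exact multiple of the rate of $\beta$, or of
$\alpha$. If the phase never ends, then $\gamma$ is a shift. If $\gamma$ gets
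ahead, however slightly, the transition phase converts its lead into a higher
growth rate.

Two further ingredients are borrowed. Forcing a left-c.e.\ real to grow by
repeated carries is the technique of \cite{YD,BL-omega}, and the nesting of our
strategies is a form of the usual tree method. The proofs below are
self-contained.

\smallskip

Section~\ref{sect:prelim} fixes notation and lists the requirements.
Section~\ref{sect:normal} describes the approximations that we use.
Section~\ref{sect:growth} contains the comparison of growth rates, which is the
core of the argument. Section~\ref{sect:nondensity} proves the main theorem, and
Section~\ref{sect:ibT} treats the identity-bounded degrees.

\section{Background, terminology, and notations}\label{sect:prelim}

Our general reference is \cite{DH}.

\subsection{Dyadic rationals}
Let $\Dy$ be the set of dyadic rationals. A \emph{unit} is a number $2^i$ with
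$i\in\mathbb Z$. A unit $u$ \emph{divides} $x$ if $x\in u\mathbb Z$. A
\emph{$u$-cell} is an interval $[iu,(i+1)u)$ with $i\in\mathbb Z$. For positive
$x\in\Dy$, let $\|x\|$ be the greatest unit dividing $x$. If $h\in\Dy$ and
$0<h<\|x\|$, then $\|x\pm h\|=\|h\|$.

\subsection{Reducibilities}
A nonnegative real is \emph{left-c.e.}\ if it is the limit of a computable
nondecreasing sequence of dyadic rationals. We allow integer parts, which does
not affect the degree structures. The integer $\fl{2^n\xi}$ codes the expansion
of $\xi$ up to the $n$-th binary place. Note that $\fl{\xi/u}$ determines
$\fl{\xi/u'}$ for all units $u'\geq u$.

For a partial computable function $\Theta$ and a unit $D\geq1$, write
$\Theta\colon\xi\leq^D\zeta$ if
\[
\Theta(u,\fl{\zeta/u})=\fl{\xi/(Du)}\quad\text{for all units $u\leq 1$}.
\]
Then $\xi\leq_{cl}\zeta$ means that this holds for some $\Theta$ and $D$, and
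$\xi\leq_{ibT}\zeta$ means that it holds for some $\Theta$ with $D=1$. Adding a
dyadic rational preserves the $ibT$-degree, and multiplying by a unit preserves
the $cl$-degree.

\subsection{A listing of the requirements}\label{ssct:req}
We consider two kinds of requirements on a pair $(\alpha,\beta)$:
\begin{align*}
P(\Theta,D)\colon\ &\text{it is not the case that
   $\Theta\colon\alpha\leq^D\beta$};\\
R(\gamma,\Phi,\Psi,D)\colon\ &\text{if $\gamma\notin\Dy$,
   $\Phi\colon\beta\leq^1\gamma$ and $\Psi\colon\gamma\leq^D\alpha$,}\\
   &\text{then $\gamma$ is a shift of $\beta$ or of $\alpha$.}
\end{align*}
Here $D\geq2$ is a unit, and $\gamma$ is given by a computable nondecreasing
sequence $(\gamma_s)$ of dyadic rationals in $[0,D/8]$. Every left-c.e.\ real in
$[0,D/8]$ arises by taking $\gamma_s$ to be the greatest dyadic rational in this
range enumerated into some fixed c.e.\ set by stage $s$, or $0$ if there is
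none. Using these sequences, fix an effective listing $(R_e)_{e\in\omega}$ of
the requirements of both kinds.

\section{A normal form for approximations}\label{sect:normal}

We approximate $\alpha$ and $\beta$ together. Each change of $\beta$ will set
one bit and clear all later bits, and $\alpha$ will change at that bit or
earlier.

\begin{definition}
A \emph{position} is a pair of dyadic rationals in $[0,1)$. A pair of positions
$(x,y)\to(x',y')$ is a \emph{move} if
\[
0<y'-y\leq\|y'\|\leq\|x'\|\quad\text{and}\quad y'-y\leq x'-x.
\]
Its \emph{slope} is $(x'-x)/(y'-y)$. A \emph{play} is an infinite sequence of
positions in $[0,3/4]^2$ that starts at $(0,0)$ and proceeds by moves.
\end{definition}

\begin{lemma}\label{lem:reduction}
If a computable play has limit $(\alpha,\beta)$ and $\alpha\notin\Dy$, then
$\beta\leq_{ibT}\alpha$.
\end{lemma}

\begin{proof}
Suppose that a move $(x,y)\to(x',y')$ changes $\fl{y/u}$. Since
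$y'-y\leq\|y'\|$, we have $u\leq\|y'\|\leq\|x'\|$. So $u$ divides $x'$, and the
move changes $\fl{x/u}$ too. Given $\fl{\alpha/u}$, find a position $(x,y)$ of
the play with $\fl{x/u}=\fl{\alpha/u}$. Then $\fl{y/u}$ never changes again, so
it equals $\fl{\beta/u}$ provided $\beta\notin\Dy$. If $\beta\in\Dy$ there is
nothing to prove.
\end{proof}

We will use the following two remarks without comment. Let $(x,y)$ be a position
with $x,y>0$. For dyadic $x'\in(x,1)$ and small units $\tau$, the pair
$(x,y)\to(x',y+\tau)$ is a move, and its slope tends to infinity as $\tau\to0$.
Also, if $(x,y)\to(x',y')$ is a move of slope at least $2k$, with $k\geq 1$,
then $(a,b)\to(x',y')$ is a move of slope at least $k$ for every position with
$x\leq a\leq(x+x')/2$ and $y\leq b<y'$.

\begin{lemma}[Subdivision]\label{lem:subdivision}
Let $k$ be a positive integer and let $(x,y)\to(x',y')$ be a move of slope at
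least $k$. It can be split into finitely many moves of slope at least $k$ in
each of the following ways.
\begin{enumerate}[\rm(a)]
\item For any unit $u$ dividing $y$ and $y'$, so that each piece raises the
  second coordinate by $u$.
\item If $k$ is a unit, then for any sufficiently small unit $v$, so that each
  piece raises the first coordinate by $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $b\in(y,y']$ be dyadic and put $a=x'-k(y'-b)$. We claim that
$\|b\|\leq\|a\|$. This is given if $b=y'$. Otherwise $0<y'-b<\|y'\|$, so the
unit $\|b\|=\|y'-b\|$ divides both $x'$ and $k(y'-b)$.

For (a), pass through these points $(a,b)$ for $b=y+u,y+2u,\dots,y'$.

For (b), let $v$ divide $x$ and $x'$, and let $u=v/k$ divide $y$ and $y'$. Put
$N=(x'-x)/v$ and $h=N-(y'-y)/u$, so that $0\leq h<N$. Pass through the points
$(x+jv,y_j)$ for $j\leq N$, where
\[
y_j=\begin{cases} y+(1-2^{-j})u,&\text{if $j\leq h$},\\
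y+(j-h)u,&\text{if $j>h$}.\end{cases}
\]
For $1\leq j\leq h$ we have $y_j-y_{j-1}=\|y_j\|\leq v\leq\|x+jv\|$. For $j>h$
we have $0<y_j-y_{j-1}\leq u\leq\|y_j\|$, and the claim applies. Each piece has
slope at least $v/u=k$.
\end{proof}

\begin{definition}
A \emph{box} is a set $Q=[x,x+v)\times[y,y+w)$, where $(x,y)$ is a position,
$w\leq v\leq1$ are units, $v$ divides $x$, and $w$ divides $y$. It has
\emph{corner} $(x,y)$, \emph{width} $v$ and \emph{height} $w$. We also write $Q$
for the map $(a,b)\mapsto(x+va,y+wb)$ from $[0,1)^2$ onto the box.
\end{definition}

The image of a box under such a map is a box. For dyadic $a,b\in(0,1)$ we have
$\|x+va\|=v\|a\|$ and $\|y+wb\|=w\|b\|$. Hence $Q$ sends moves to moves of slope
at least $v/w$.

\begin{lemma}\label{lem:translation}
From a requirement $R$ and a box $Q$ one can compute a requirement $R^Q$ such
that, whenever $(\alpha',\beta')\in[0,1)^2$ meets $R^Q$, the pair
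$(\alpha,\beta)=Q(\alpha',\beta')$ meets $R$.
\end{lemma}

\begin{proof}
Let $Q$ have width $v$ and height $w$. For units $u\leq1$, the integers
$\fl{\alpha'/u}$ and $\fl{\alpha/(vu)}$ differ by a known amount, and so do
$\fl{\beta'/u}$ and $\fl{\beta/(wu)}$.

Suppose $\Theta\colon\alpha\leq^D\beta$. From $\fl{\beta'/u}$ we obtain
$\fl{\alpha/(Dwu)}$, hence $\fl{\alpha/(Dvu)}$, hence $\fl{\alpha'/(Du)}$ (which
is $0$ if $Du>1$). This describes a function $\Theta'$, and we let
$P(\Theta,D)^Q=P(\Theta',D)$.

For $R(\gamma,\Phi,\Psi,D)$, put $\gamma'=\gamma/w$ and $D'=D/w$. From
$\fl{\gamma'/u}=\fl{\gamma/(wu)}$ we obtain $\fl{\beta'/u}$ by means of $\Phi$.
From $\fl{\alpha'/u}$ we obtain $\fl{\gamma/(Dvu)}$ by means of $\Psi$, and
hence $\fl{\gamma/(Du)}=\fl{\gamma'/(D'u)}$. This describes functions
$\Phi',\Psi'$, and we take $R(\gamma',\Phi',\Psi',D')$. If $\gamma'$ is a shift
of $\beta'$ or $\alpha'$, then $\gamma$ is a shift of $\beta$ or $\alpha$.
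\end{proof}

\section{Comparing growth rates}\label{sect:growth}

A \emph{supply} assigns a play $\Pi_Q$ to each box $Q$. We call $Q(\Pi_Q)$ the
\emph{auxiliary play in $Q$}. It starts at the corner of $Q$, and its limit lies
in $Q$. In the final construction the supply will come from the strategies of
lower priority. The next proposition says that one requirement can be met while
leaving them complete control of some box.

\begin{proposition}\label{prop:one}
There is an algorithm which, given a requirement and access to a supply,
produces a play such that:
\begin{enumerate}[\rm(i)]
\item its limit meets the requirement;
\item its limit is the limit of one of the auxiliary plays;
\item for every $n\geq0$, its first $n+1$ moves are computed from the first $n$
  moves of finitely many of the plays $\Pi_Q$.
\end{enumerate}
\end{proposition}

The proof occupies this section. The algorithm always opens with the move from
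$(0,0)$ to $(1/4,1/8)$.

\subsection{The $P$-requirements}
Given $P(\Theta,D)$, put $u=1/(4D)$. Follow the auxiliary play in the box with
corner $(1/4,1/8)$ and both sides $u/2$. After each move, run the computation
$\Theta(u,1/(8u))$ for one more step. If it ever halts with output $1$, move to
$(1/2,1/8+u/2)$. From then on follow the auxiliary play in the box with that
corner and both sides $u/2$.

In either case the limit satisfies $\fl{\beta/u}=1/(8u)$. The value
$\fl{\alpha/(Du)}=\fl{4\alpha}$ is $2$ if the computation gives $1$, and it is
$1$ otherwise. So (i) holds, and (ii) and (iii) are clear.

\subsection{The environment for an $R$-requirement}
For the rest of the section fix $R=R(\gamma,\Phi,\Psi,D)$. The algorithm keeps a
counter $s$. To \emph{read $\gamma$} is to increase $s$ by one and look at
$\gamma_s$.

We define a hierarchy of procedures. Each is called with a \emph{target}
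$(x',y')$, which is one move away from the current position $(x,y)$. If the call
returns, the position is the target. Whenever a quantity is to be small, it is
understood to be small enough that the position stays coordinatewise below the
target. All such choices involve finitely many conditions on rational numbers,
and are effective.

A call \emph{wins} if it never returns, infinitely many moves are made during
it, and their limit satisfies (i) and (ii). If a call wins, then so does its
caller. We will show that every call either wins or returns.

The basic procedure is $\Step(x',y')$, for moves of slope at least $2$. Choose a
unit $\delta\leq(y'-y)/2$ that divides $x$ and $y$ and is no greater than in any
earlier call of $\Step$. This is the \emph{precision} of the call. Read
$\gamma$, and test whether $g=\gamma_s$ satisfies
\begin{equation}\label{eq:test}
\Phi(u,\fl{g/u})=\fl{y/u}\quad\text{and}\quad\Psi(u,\fl{x/u})=\fl{g/(Du)}
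\end{equation}
for all units $u\in[\delta,1]$, with all computations halting within $s$ steps.
If the test fails, make the next move of the auxiliary play in the box with
corner $(x,y)$ and both sides $\delta$, and try again. If it succeeds, we say
that $g$ is an \emph{observation made at $(x,y)$}. We then move from the current
point of the box to the target, which is possible by the remarks after
Lemma~\ref{lem:reduction}, and return.

A number $z$ is \emph{secured} at some moment if all observations made
afterwards are at least $z$. Thus $0$ is secured, and so is every value
$\gamma_s$ that has been read. Any number below a secured number is secured.

\begin{lemma}\label{lem:step}
\mbox{}
\begin{enumerate}[\rm(a)]
\item A call of $\Step$ that does not return wins.
\item Let $u$ be a unit with $y'-y\leq u\leq\|y'\|$. If a multiple $z$ of $u$ is
  secured when $\Step(x',y')$ is called, then $z+u$ is secured when it returns.
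\item Let $v\leq1$ be a unit. Suppose that two observations of precision at most
  $v$ are made at positions whose first coordinates lie in the same $v$-cell.
  Then the two observations lie in the same $Dv$-cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We follow the auxiliary play forever. Its limit $(\alpha,\beta)$ satisfies
$\fl{\alpha/u}=\fl{x/u}$ and $\fl{\beta/u}=\fl{y/u}$ for all units
$u\geq\delta$. If $\gamma\notin\Dy$, then for each unit $u$ we have
$\fl{\gamma_s/u}=\fl{\gamma/u}$ for large $s$. So if the hypotheses of $R$ held,
the test would eventually succeed. Hence $R$ is met.

(b) Let $g\geq z$ be the observation of this call, and let $g'\geq g$ be a later
one, made at $(x'',y'')$. Both have precision at most $u$. Since $u$ divides
$y'$, we have $\fl{y''/u}>\fl{y/u}$. By the first half of \eqref{eq:test},
$\fl{g'/u}\neq\fl{g/u}$. Hence $g'\geq z+u$.

(c) This follows from the second half of \eqref{eq:test}.
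\end{proof}

\subsection{Growth relative to $\beta$}
Lemma~\ref{lem:step}(b) makes $\gamma$ grow at least as fast as $\beta$. To raise
the rate from $k$ to $k+1$, we wait until $\gamma$ gets ahead of the rate $k$.
We then bring $\beta$ so close to a carry that $\gamma$ has already had to carry.
When $\beta$ carries, $\gamma$ must do so a second time.

\begin{lemma}\label{lem:B}
Uniformly in $k\geq1$, there is a procedure $B_k(x',y';z)$ with the following
property. Suppose that the move to $(x',y')$ has slope at least $k+1$ and that
$z\in\Dy$ is secured. Then the call either wins, or returns with $z+k(y'-y)$
secured after making at least one observation.
\end{lemma}

\begin{proof}
Split the move by Lemma~\ref{lem:subdivision}(a), using a unit that also divides
$z$, and treat the pieces in turn. So we may assume that $y'-y$ is a unit $u$
dividing $z$. For $k=1$, call $\Step(x',y')$ and apply Lemma~\ref{lem:step}.

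Suppose that $B_k$ is defined. We define $B_{k+1}$, so now
$x'-x\geq(k+2)u$. Choose a unit $F\geq k+1$ and a box $Q$ with corner $(x,y)$,
height $w$ and width $Fw\leq u$. We use a sequence of positions $(a_i,b_i)$ in
$Q$, starting at the corner and joined by moves of slope at least $F$. If $k$ is
a power of two, it is the auxiliary play in $Q$. Otherwise it is a finite
sequence, specified below. Put
\[
z_i=z+k(b_i-y).
\]

\subsubsection*{Copying phase}
For $i=0,1,\dots$, call $B_k(a_{i+1},b_{i+1};z_i)$, which secures $z_{i+1}$.
Then read $\gamma$. If $\gamma_s>z_{i+1}$, enter the transition phase.

\subsubsection*{Transition phase}
We are at a position $(a,b)\in Q$, and a dyadic number $g>z+k(b-y)$ is secured.
Since $x'-a\geq(k+1)u$, the move to $(x',y')$ has slope at least $k+1$. Split it
by Lemma~\ref{lem:subdivision}(a), with a unit $\delta$ so small that
$k\delta\leq g-z-k(b-y)$. Carry out all pieces but the last by $B_k$. This
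secures
\[
g+k(y'-\delta-b)\geq z+ku.
\]
Carry out the last piece by $\Step$. As $\delta\leq u\leq\|y'\|$,
Lemma~\ref{lem:step}(b) secures $z+(k+1)u$. Return.

\subsubsection*{The verification}
It remains to consider the case in which all calls in the copying phase return
and the transition phase is never entered.

Suppose that $k$ is a power of two. Then the limit $(\alpha,\beta)$ is that of
the auxiliary play in $Q$. The readings give $\gamma\leq\lim_i z_i$. Each $z_i$
is secured and is followed by further observations, so $\gamma\geq z_i$. Hence
\[
\gamma=z+k(\beta-y).
\]
This is a shift of $\beta$, and the call wins.

Suppose that $k$ is not a power of two. We choose the finite sequence so that
this case cannot arise. Take a unit $v$ such that $Dv<w$ and $Dv$ divides $z$.
The numbers
\[
x^*=x+FDv/k\quad\text{and}\quad y^*=y+Dv/k
\]
are not dyadic, so $x^*$ is interior to a $v$-cell. For a unit $\delta\leq v$,
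let $(a_i,b_i)=(x+iF\delta,\,y+i\delta)$, and let $n$ be such that
$b_{n+1}<y^*<b_{n+2}$. Take $\delta$ so small that $n\geq0$, that
$b_{n+3}<y+w$, and that $a_n,\dots,a_{n+3}$ lie in the $v$-cell of $x^*$. Use the
positions with $i\leq n+3$. Note that $z_{n+1}<z+Dv<z_{n+2}$.

If the call with target $(a_{n+3},b_{n+3})$ returned, it would make an
observation greater than $z+Dv$. The earlier call with target
$(a_{n+1},b_{n+1})$ made an observation with first coordinate in the same
$v$-cell. Both have precision at most $v$. By Lemma~\ref{lem:step}(c), the
earlier observation is at least $z+Dv$. So the reading after that earlier call
exceeded $z_{n+1}$, and we entered the transition phase there.
\end{proof}

\subsection{Growth relative to $\alpha$}
The procedures $B_k$ force $\gamma$ to grow at a fixed fraction of the rate of
$\alpha$, even when $\beta$ hardly moves. We now raise this fraction. Carries in
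$\beta$ are too small for the purpose, so we use Lemma~\ref{lem:step}(c). Suppose
that $\gamma$ must gain $Dv$ while $\alpha$ traverses $n$ cells of length $v$,
and that it is slightly ahead. Then it is due to reach a multiple of $Dv$ inside
the last cell. It can only do so as $\alpha$ enters that cell, so in fact $n-1$
cells suffice.

For integers $m$ with $1\leq m\leq4D$, put $S_m=2^{4D-m+1}$.

\begin{lemma}\label{lem:A}
Uniformly in $m$, there is a procedure $A_m(x',y';z,\varepsilon)$ with the
following property. Suppose that the move to $(x',y')$ has slope at least $S_m$,
that the rational number $z$ is secured, and that $\varepsilon>0$ is rational.
Then the call either wins, or returns with
\[
z+\frac Dm(x'-x)-\varepsilon
\]
secured.
\end{lemma}

\begin{proof}
We use downward induction on $m$, and call $\varepsilon$ the \emph{tolerance}.
For $m=4D$, let $\sigma\geq2$ be the slope and put $k=\fl{\sigma}-1$. Then
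$k\geq\sigma/4$. Call $B_k(x',y';z_0)$ with a dyadic
$z_0\in(z-\varepsilon,z]$.

Now let $m<4D$ and $n=m+1$, and suppose that $A_n$ is defined. Write
\[
\rho=D/n\quad\text{and}\quad S=S_n,\quad\text{so that $S_m=2S$.}
\]
In the two claims below, $(x,y)$ denotes the current position. A pair $(z,v)$ is
a \emph{checkpoint} at this position if $v\leq1$ is a unit dividing $x$, the unit
$Dv$ divides $z$, and we hold a secured rational number $z^->z-\rho v$.

\begin{claim}\label{claim:check}
At a checkpoint $(z,v)$, for every sufficiently small unit $\tau$, we can either
win or reach $(x+2\tau,y+\tau)$ with $z$ secured. Meanwhile the position stays
in $[x,x+v)\times[y,y+2\tau)$.
\end{claim}

\begin{proof}
Let $2\tau<\min(v,\|y\|)$ and $z^-+\rho(v-2\tau)>z$. Call
$\Step(x+2\tau,y+\tau)$. If it returns with an observation $g\geq z$, we are
done.

Suppose that it returns with $g<z$. Choose a dyadic $x''\in(x+2\tau,x+v)$ such
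that $z^-+\rho(x''-x-2\tau)>z$. Call $A_n$, starting from the secured number
$z^-$, to raise the first coordinate to $x''$ and the second by a small unit.
Take the tolerance so small that $z$ is secured if this call returns. In that
case call $\Step$ once more, with a nearby target. An observation of this last
call would be at least $z$. But $x''$ and $x$ lie in the same $v$-cell, and $g$
is less than the multiple $z$ of $Dv$. This contradicts Lemma~\ref{lem:step}(c).
So the last call does not return, and it wins.
\end{proof}

\begin{claim}\label{claim:surplus}
Suppose that we are at a checkpoint $(z,v)$. Let $Q$ be a box with corner
$(x,y)$, height $w$ and width $2Sw\leq v$. Then we can either win or reach a
position $(a,b)\in Q$ with a secured rational number greater than
$z+\rho(a-x)$. Meanwhile the position stays in $[x,x+v)\times[y,y+w)$.
\end{claim}

\begin{proof}
We distinguish two cases.

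\smallskip
\noindent\textsc{Case 1.} $n$ is a power of two. Then $\rho$ is a unit. Let
$(a_i,b_i)$ be the auxiliary play in $Q$, whose moves have slope at least $2S$.
The numbers $z_i=z+\rho(a_i-x)$ are dyadic. We begin round $i$ at $(a_i,b_i)$
with a checkpoint $(z_i,v_i)$, where $v_0=v$.

In round $i$, first read $\gamma$. If $\gamma_s>z_i$, stop, as the goal has been
reached. Otherwise obtain the next position $(a_{i+1},b_{i+1})$. Choose a unit
$v_{i+1}\leq2Sw$ dividing $a_{i+1}$ such that $Dv_{i+1}$ divides $z_{i+1}$. Apply
Claim~\ref{claim:check}, with $\tau$ so small that $4\tau<v_{i+1}$ and that the
remaining move to $(a_{i+1},b_{i+1})$ has slope at least $S$. This secures $z_i$.
Then call $A_n(a_{i+1},b_{i+1};z_i,\rho v_{i+1}/4)$. This secures
\[
z_{i+1}-2\rho\tau-\rho v_{i+1}/4>z_{i+1}-\rho v_{i+1},
\]
so $(z_{i+1},v_{i+1})$ is a checkpoint.

Suppose that there are infinitely many rounds. Then the limit $(\alpha,\beta)$
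is that of the auxiliary play in $Q$. The readings give $\gamma\leq\lim_i z_i$.
Each $z_i$ is secured and is followed by further observations, so
$\gamma\geq z_i$. Hence
\[
\gamma=z+\rho(\alpha-x).
\]
This is a shift of $\alpha$, and we win.

\smallskip
\noindent\textsc{Case 2.} $n$ is not a power of two. Put $u=w/2$ and
$(a,b)=(x+2Su,\,y+u)\in Q$. The move to $(a,b)$ has slope $2S$. The unit $u$
divides $z$, and $\|b\|=u$. Since $2SD/n$ is not an integer, its integer part $t$
satisfies
\[
z+tu+u/n\ \leq\ z+\rho(a-x)\ <\ z+(t+1)u.
\]
Apply Claim~\ref{claim:check} with a small $\tau$, which secures $z$. The
remaining move to $(a,b)$ has slope at least $S$. Split it by
Lemma~\ref{lem:subdivision}(b), with a small unit $v'$, and carry out all pieces
but the last by $A_n$. Choose $\tau$, $v'$ and the tolerances so that
$2\rho\tau+\rho v'$ and the tolerances add up to at most $u/n$. Then $z+tu$ is
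secured. Carry out the last piece by $\Step$. By Lemma~\ref{lem:step}(b), this
secures $z+(t+1)u$, as required.
\end{proof}

We can now define $A_m(x',y';z,\varepsilon)$. Choose a dyadic
$z_0\in(z-\varepsilon/2,z]$. Choose a small unit $v$ dividing $x$ such that $Dv$
divides $z_0$ and $4Dv\leq\varepsilon$. By Lemma~\ref{lem:subdivision}(b), split
the move into moves of slope at least $2S$ through positions $p_0,\dots,p_N$,
where $p_j$ has first coordinate $x+jv$. Put $J=\fl{N/m}$. For $j=0,\dots,J$ in
turn, unless we win, we reach $p_{jm}$ with the checkpoint $(z_0+jDv,\,v)$. For
$j=0$ this holds at the outset. For $j<J$ we continue from $p_{jm}$ as follows.

\subsubsection*{Copying phase}
Apply Claim~\ref{claim:surplus} in a box so small that $p_{jm+1}$ can be reached
from each of its positions by a move of slope at least $S$. We arrive at a
position $(a,b)$ with
\[
z_0+jDv+\rho(a-x-jmv)+\eta
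\]
secured, for a known rational $\eta>0$.

\subsubsection*{Transition phase}
Pass through $p_{jm+1},\dots,p_{(j+1)m}$ by calls of $A_n$ whose tolerances add
up to less than $\eta$. This secures a number greater than
\[
z_0+jDv+\rho mv=z_0+(j+1)Dv-\rho v.
\]
So we have the next checkpoint.

\smallskip
From $p_{Jm}$, carry out the remaining pieces by $\Step$, and return. We have
secured a number greater than
\[
z_0+JDv-\rho v\ \geq\ z_0+\frac Dm Nv-2Dv\ \geq\ z+\frac Dm(x'-x)-\varepsilon .
\]
This proves Lemma~\ref{lem:A}.
\end{proof}

\subsection{The construction}
After the opening move to $(1/4,1/8)$, call
\[
A_1(1/2,\ 1/8+\tau;\ 0,\ D/16),
\]
with a unit $\tau$ small enough to give slope at least $S_1$. If this call
returns, call $\Step$ with a nearby target.

\subsection{The verification}
If the call of $A_1$ returns, it has secured $3D/16$. Since $\gamma_s\leq D/8$
for all $s$, no further observation is possible, and the last call of $\Step$
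does not return. So one of the two calls wins. All positions lie in $[0,3/4]^2$.
Hence the algorithm produces a play satisfying (i) and (ii).

For (iii), note that each procedure calls only procedures defined before it. A
call of $\Step$ makes a move after each test, and every other loop contains a
call in each completed pass. So only finitely many instructions are executed
between two moves. We request the moves of an auxiliary play one at a time, and
we make at least one move between consecutive requests to the same play.
Counting the opening move, we have therefore made at least $j$ moves before we
request its $j$-th move. This gives (iii).

Proposition~\ref{prop:one} is proved. \qed

\section{Non-density}\label{sect:nondensity}

\begin{theorem}\label{thm:main}
There are noncomputable left-c.e.\ reals $\alpha$ and $\beta$, with
$\beta\leq_{ibT}\alpha$ and $\alpha\nleq_{cl}\beta$, such that every left-c.e.\
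real $\gamma$ with $\beta\leq_{cl}\gamma\leq_{cl}\alpha$ is a shift of $\beta$ or
of $\alpha$.
\end{theorem}

\begin{proof}
We meet the requirements $R_e$ of Section~\ref{ssct:req} by nesting the
algorithm of Proposition~\ref{prop:one} inside itself.

\subsection*{The construction}
For each $e\in\omega$ and each box $Q$, let $\Pi(e,Q)$ be the play that the
algorithm produces from the requirement $R_e^Q$ and the supply
\[
Q'\mapsto\Pi(e+1,Q(Q')).
\]
This is a legitimate recursion. By Proposition~\ref{prop:one}(iii), the first
$n+1$ moves of each of these plays are computed from the first $n$ moves of
finitely many others. So all the plays are defined simultaneously by recursion
on $n$, and they are uniformly computable. Let $Q_0=[0,1)^2$, and let
$(\alpha,\beta)$ be the limit of $\Pi(0,Q_0)$. Both reals are left-c.e.

\subsection*{The verification}
We first check the requirements, and then the remaining assertions.

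\begin{lemma}
The pair $(\alpha,\beta)$ meets every $R_e$.
\end{lemma}

\begin{proof}
We find boxes $Q_e$ such that $(\alpha,\beta)=Q_e(\lim\Pi(e,Q_e))$. This holds
for $e=0$. Given $Q_e$, Proposition~\ref{prop:one}(ii) provides a box $Q'$ with
\[
\lim\Pi(e,Q_e)=Q'\bigl(\lim\Pi(e+1,Q_e(Q'))\bigr),
\]
and we take $Q_{e+1}=Q_e(Q')$. By Proposition~\ref{prop:one}(i), the limit of
$\Pi(e,Q_e)$ meets $R_e^{Q_e}$. Now apply Lemma~\ref{lem:translation}.
\end{proof}

The $P$-requirements give $\alpha\nleq_{cl}\beta$. In particular $\alpha$ is not
computable, and Lemma~\ref{lem:reduction} gives $\beta\leq_{ibT}\alpha$.

\begin{lemma}\label{lem:shift}
If $\gamma\notin\Dy$ is left-c.e.\ and $\beta\leq_{cl}\gamma\leq_{cl}\alpha$,
then $\gamma$ is a shift of $\beta$ or of $\alpha$.
\end{lemma}

\begin{proof}
After multiplying $\gamma$ by a power of two, we have
$\Phi\colon\beta\leq^1\gamma$ for some $\Phi$. For a large enough unit $D$ we
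have $\gamma\leq D/8$, and $\Psi\colon\gamma\leq^D\alpha$ for some $\Psi$. Apply
the requirement $R(\gamma,\Phi,\Psi,D)$.
\end{proof}

Suppose that $\beta$ were computable. Then Lemma~\ref{lem:shift} would apply to
$1/3$ and to $\sqrt2$. Neither is a shift of the noncomputable real $\alpha$, so
both would be shifts of $\beta$. This is impossible, as exactly one of them is
rational. Hence $\beta$ is not computable. So no $\gamma\geq_{cl}\beta$ is
dyadic, and Lemma~\ref{lem:shift} completes the proof.
\end{proof}

\begin{corollary}\label{cor:cl}
The $cl$-degrees of left-c.e.\ reals are not dense.
\end{corollary}

\begin{proof}
We have $\beta<_{cl}\alpha$, and every shift of a real has the same $cl$-degree
as that real.
\end{proof}

\section{On the identity-bounded degrees}\label{sect:ibT}

For every real $\xi$ we have $\xi\leq_{ibT}2\xi$. If $2\xi\leq_{ibT}\xi$, then
$\fl{2^{n+1}\xi}$ can be computed from $\fl{2^n\xi}$ for all $n$, and so $\xi$ is
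computable. Thus the reals $2^j\xi$ form a strictly increasing chain of
$ibT$-degrees whenever $\xi$ is noncomputable. This is the familiar bounded shift
(see \cite{ADFM}). It is analogous to the operator $X\mapsto X^{[-1]}$ of
\cite[Section~9]{BNSS}, which lowers every punctual degree except the greatest.
In that structure there is always a degree between an element and its lowered
version. Here there need not be.

\begin{corollary}\label{cor:ibT}
Let $\beta$ be as in Theorem~\ref{thm:main}. The $ibT$-degrees of the left-c.e.\
reals that are $cl$-equivalent to $\beta$ form a chain of order type $\mathbb Z$.
No left-c.e.\ real lies strictly between $\beta/2$ and $\beta$ under
$\leq_{ibT}$. In particular, the $ibT$-degrees of left-c.e.\ reals are not dense,
and every nonempty finite chain occurs in them as an interval.
\end{corollary}

\begin{proof}
Let $\gamma\equiv_{cl}\beta$ be left-c.e. It is not a shift of $\alpha$, because
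$\alpha\nleq_{cl}\beta$. So $\gamma=2^j\beta+r$ with $j\in\mathbb Z$ and
$r\in\Dy$, and therefore $\gamma\equiv_{ibT}2^j\beta$. These degrees increase
strictly with $j$, as $\beta$ is noncomputable. Finally, if
$2^{-n}\beta\leq_{ibT}\gamma\leq_{ibT}\beta$, then $\gamma\equiv_{cl}\beta$. So
this interval is a chain with exactly $n+1$ elements.
\end{proof}

Our construction controls both ends of the gap, and it produces only a
two-element interval in the $cl$-degrees. This suggests two questions.

\begin{question}
Which left-c.e.\ reals have a minimal cover among the $cl$-degrees of left-c.e.\
reals?
\end{question}

\begin{question}
Which finite lattices occur as intervals in the $cl$-degrees of left-c.e.\
reals?
\end{question}

\end{document}
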